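\documentclass{tac}

\usepackage{amsmath,amssymb,mathrsfs}
\input xy
\xyoption{all}

\title{Embedding adhesive categories in sheaves on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\tp{tp}
\def\x{\times}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lack, each small adhesive category embeds fully in some topos, preserving pullbacks and pushouts along monomorphisms. We show that the topos can be fixed in advance. Every countable adhesive category embeds in sheaves on the real line, and a locally compact metrizable space can take the place of the line exactly when it is not totally disconnected. If all finite limits are to be preserved, then a cube of dimension three suffices and the plane does not. For categories of infinite size $\kappa$ the cube $[0,1]^\kappa$ suffices, and no topos with a smaller site does. Finally, in place of smallness it is enough to have a small dense subcategory.
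\end{abstract}

\section{Introduction}

An embedding theorem identifies the categories satisfying some list of axioms with the well-behaved subcategories of certain standard ones, and it says more when fewer standard ones are needed. For a small regular category, say, it is not hard to find an embedding in some topos of sheaves. Barr's theorem \cite{Barr} goes further, by showing that presheaf toposes are enough.

Adhesive categories \cite{qadh} axiomatize the gluing of objects along subobjects, as used in graph rewriting. Lack \cite{Lack} proved that every small adhesive category has a fully faithful functor to a topos which preserves pullbacks and pushouts along monomorphisms. Garner and Lack \cite{GarnerLack} obtained versions for regular monomorphisms and for quasitoposes, and Castelnovo and Miculan \cite{CM} one for more general classes of pushouts. In all of these the target is built from the given category, which has to be small. The covering theorem of Butz and Moerdijk \cite{BM}, used as in \cite{AB}, allows one to replace Lack's topos by the sheaves on a topological space. But this is a space of models, and it too varies with the category.

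The aim of this paper is to remove that dependence. We prove that \emph{every countable adhesive category has a full adhesive embedding in the topos $\Sh\R$ of sheaves on the real line} (Theorem~\ref{thm:line}). An adhesive category of infinite size $\kappa$ embeds in sheaves on $[0,1]^\kappa$, with all its finite limits preserved, and in the countable case $[0,1]^3$ will do. A large adhesive category also embeds in sheaves on a cube, provided that it has a small dense subcategory (Theorem~\ref{thm:cube}). This last case includes all locally presentable adhesive categories.

These results are sharp. A locally compact metrizable space can be used instead of $\R$ if and only if it is not totally disconnected (Theorem~\ref{thm:spaces}). The dimension three and the exponent $\kappa$ cannot be lowered (Theorem~\ref{thm:sharp}). In particular, the statement one might first hope for, that a single Grothendieck topos contains all small adhesive categories, is false (Proposition~\ref{prop:size}). Under Vop\v enka's principle, the small dense subcategory is necessary for an embedding in any Grothendieck topos.

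The construction has three steps. The first, which adapts the argument of \cite{Lack}, leads to a coherent topos. In the second we form a profinite graph of models and homomorphisms, and draw it inside a cube. Fullness here is a definability result, in the tradition of Makkai's duality \cite{Makkai} and of Zawadowski's descent theorem \cite{Zaw}; see \cite{GMT} for a recent account of the former. In the third step we encode a metrizable space in a rigid \'etale space over the line. The general idea of forcing fullness by attaching rigid pieces comes from the theory of universal categories \cite{PT}.

In logical terms, the existence of a fixed target is a completeness theorem for a single space. Theorems of that kind go back to McKinsey and Tarski \cite{MT} for propositional logic, and were proved for predicate logic by Moerdijk \cite{Moerdijk}. They concern what is provable. A full embedding gives in addition that every continuous map between the representing sheaves comes from the original category.

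\section{Adhesive categories and coherent toposes}

Categories are locally small, ``topos'' means Grothendieck topos, $I$ is the unit interval, and $\kappa$ is an infinite cardinal. A category has \emph{size at most $\kappa$} if it is equivalent to one with at most $\kappa$ morphisms, and is \emph{countable} if it has size at most $\aleph_0$.

A category is \emph{adhesive} if it has pullbacks and pushouts along monomorphisms, and these pushouts are van Kampen. Equivalently, they are stable under pullback and are themselves pullbacks \cite[Theorem~A]{GarnerLack}. Toposes are adhesive, and hence so are their full subcategories closed under finite limits and colimits. We call a functor \emph{adhesive} when it preserves pullbacks and pushouts along monomorphisms. By an \emph{embedding} we always mean a fully faithful adhesive functor. It is \emph{left exact} if it preserves all existing finite limits.

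Consider a pushout as on the left below, in an adhesive category, with $m$ monic.
$$\xymatrix{
C \ar[r]^f \ar[d]_m & B \ar[d]^n && C \ar[r] \ar[d]_m & C_2 \ar[d]^{m_2} \\
A \ar[r]_g & D && A \ar[r]_\delta & A_2 }$$
We call $(g,n)$ a \emph{gluing pair}. The map $n$ is monic, and gluing pairs are stable under pullback. Let $f_1,f_2:C_2\to C$ and $g_1,g_2:A_2\to A$ be the kernel pairs of $f$ and $g$. By \cite[Lemma~3.2]{Lack} the square on the right, whose horizontal maps are the diagonals, is a pushout too. So $(\delta,m_2)$ is again a gluing pair. The following is the calculation behind Lack's theorem.

\begin{lemma}\label{lemma:glue}
A functor $F$ from an adhesive category to a topos is adhesive if it preserves pullbacks and sends gluing pairs to epimorphic families.
\end{lemma}

\proof
Let $u:FA\to W$ and $v:FB\to W$ satisfy $u.Fm=v.Ff$. We have $u.Fg_i.F\delta=u$ and $u.Fg_i.Fm_2=v.F(ff_i)$, and neither depends on $i$. So $u.Fg_1=u.Fg_2$. Since $Fn$ is monic and $FC$ is the pullback of $Fg$ and $Fn$, the pair $(u,v)$ is a matching family for $(Fg,Fn)$. Epimorphic families in a topos are effective, so it comes from a unique map $FD\to W$.
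\endproof

For a small coherent category $\D$, write $\Sh\D$ for the topos of sheaves for the finite covering families. We regard $\D$ as a full subcategory of $\Sh\D$. Standard facts about these toposes can be found in \cite{Elephant}.

\begin{proposition}\label{prop:coherent}
An adhesive category $\C$ with a small dense subcategory has a left exact embedding in $\Sh\D$ for some small coherent category $\D$. If $\C$ has size at most $\kappa$, then $\D$ can be chosen of size at most $\kappa$.
\end{proposition}

\proof
Let $\A$ be small, full and dense in $\C$, so that the nerve $N:\C\to[\A\op,\Set]$ is fully faithful. A gluing pair $(g,n)$ with codomain $D\in\A$ gives a sieve $S$ on $D$, the union of the images of $Ng$ and $Nn$. These sieves are stable under pullback, so the sheaves for them form a topos $\E$.

Each $NW$ is a sheaf. Indeed a map $S\to NW$ gives maps $NA\to NW$ and $NB\to NW$ which agree on $NC$. Since $N$ is fully faithful, these come from a unique map $D\to W$, and this extends the given map on $S$. So we have a fully faithful $N:\C\to\E$ preserving existing limits. It sends every gluing pair to an epimorphic family, as one sees by pulling back to objects of $\A$.

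Suppose that $\C$ has at most $\kappa$ morphisms. Take a small full subcategory of $\E$ which contains the image of $N$ and is closed under finite limits and colimits. By the L\"owenheim--Skolem theorem it has an elementary subcategory $\D$, with at most $\kappa$ morphisms, containing the image of $N$. Being a coherent category, being a finite limit cone, and being a finite cover are first-order properties. So $\D$ is coherent, and $\C\to\D\to\Sh\D$ is a left exact embedding by Lemma~\ref{lemma:glue}.

In the general case, choose a set $\G$ of generators of $\E$ which is closed, up to isomorphism, under finite products and subobjects. Choose an infinite $\mu$ such that each generator has at most $\mu$ subobjects. Let $\D$ consist of the objects covered by at most $\mu$ generators. It is essentially small, dense, and closed under finite limits and subobjects. So it is coherent, and the nerve $\E\to\Sh\D$ is fully faithful and preserves limits.

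By Lemma~\ref{lemma:glue}, it remains to see that this nerve preserves finite epimorphic families $(H_i\to H)$. By pulling back, we may suppose that $H\in\D$. Cover each $H_i$ by generators. By the choice of $\mu$, at most $\mu$ of these already cover $H$. Taking, for each $i$, the coproduct of those which belong to $H_i$, we get a finite cover of $H$ in $\D$ refining the given family.
\endproof

\section{Adhesive categories and cubes}

We identify sheaves on a space with \'etale spaces. Two simple embeddings will be used several times.

First, if $Z$ is closed in $X$, the direct image $\Sh Z\to\Sh X$ is a left exact embedding. It preserves pushouts because it keeps the stalks over $Z$ and has singleton stalks elsewhere.

Second, if $r:Y\to Z$ is a quotient map with connected fibres, then $r^*$ is a left exact embedding. Indeed a map $r^*G\to r^*H$ is constant along each fibre, so it comes from a unique function $\psi:G\to H$ over $Z$. If $s$ is a section of $G$ over an open set $W$, then $\psi sr$ is continuous and $r^{-1}W\to W$ is a quotient map. So $\psi s$, and therefore $\psi$, is continuous.

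Now fix a coherent category $\D$ with at most $\kappa$ morphisms. A coherent functor $M:\D\to\Set$ extends to an inverse image functor on $\Sh\D$, which we also call $M$. Natural transformations extend likewise. For $H\in\Sh\D$, each element of $MH$ has the form $\beta(b)$ with $B\in\D$, $\beta:B\to H$ and $b\in MB$. Each subobject in $\Sh\D$ of an object of $\D$ is a union of subobjects lying in $\D$. For $A\in\D$ and $a\in MA$, let $\tp(a)$ be the set of subobjects $U$ of $A$ in $\D$ such that $a\in MU$.

Take a one-sorted language with a unary predicate for each object of $\D$ and a unary function symbol for each morphism. There is a first-order theory which says that the predicates are disjoint and that, with the restricted functions, they form a coherent functor. Up to isomorphism, every coherent functor $\D\to\Set$ arises from a model. Add Skolem functions \cite[Section~3.1]{Hodges}. This gives a theory $T$, in a language of size at most $\kappa$, such that every model of the old theory expands to a model of $T$, and every substructure of a model of $T$ is elementary. A \emph{homomorphism} of models will mean a function which restricts to a natural transformation of the associated functors. It need not respect the Skolem functions.

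Adjoin $\kappa$ new constants, and single out one of them, $c$. Let $\Theta$ be the set of closed terms, and $V$ the Stone space of complete theories containing $T$ in the enlarged language. For $x\in V$, the classes $[\tau]$ of closed terms modulo equality in $x$ form a model $M_x$ of $x$. Write $c_x=[c]\in M_x$.

\begin{lemma}\label{lemma:types}
For each coherent $M:\D\to\Set$ and $a\in MA$, with $A\in\D$, there is an $x\in V$ with $c_x\in M_xA$ and $\tp(c_x)=\tp(a)$. The functors $M_x:\Sh\D\to\Set$ are jointly conservative.
\end{lemma}

\proof
Expand $M$ to a model of $T$, interpret all the new constants as $a$, and let $x$ be the resulting complete theory. This proves the first claim. If $R$ is a proper subobject of $A\in\D$, then by Deligne's theorem there are an $M$ and an $a\in MA\setminus MR$. The corresponding $c_x$ is not in $M_xR$. Since $\D$ generates $\Sh\D$, the second claim follows.
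\endproof

Let $p_0$ be the identity of $\Theta$. Let $p_1,p_2:\Theta\to\Theta$ be injections whose images are disjoint sets of new constants. An \emph{edge} from $x$ to $y$ is a triple $e=(i,x,y)\in\{0,1,2\}\x V\x V$ for which $[\tau]\mapsto[p_i\tau]$ is a well-defined homomorphism $h_e:M_x\to M_y$. We write $d_0e=x$ and $d_1e=y$. The condition is a conjunction of statements of the form ``if this sentence lies in $x$, then that sentence lies in $y$''. So the edges form a Stone space $E$. Note that $(0,x,x)$ is always an edge, and gives the identity homomorphism.

\begin{lemma}\label{lemma:amalgam}
Let $W\in\D$, and let $w\in M_xW$ and $w'\in M_yW$ satisfy $\tp(w)\subseteq\tp(w')$. Then there are edges $e:x\to z$ and $e':y\to z$ such that $h_ew=h_{e'}w'$, and such that $h_{e'}:M_yH\to M_zH$ is injective for every $H\in\Sh\D$.
\end{lemma}

\proof
We first find an elementary extension $N$ of $M_y$ and a homomorphism $h:M_x\to N$ with $hw=w'$. Add to the elementary diagram of $M_y$ a constant $\bar u$ for each element $u$ of each $M_xB$. Add also the axioms $B(\bar u)$, $f(\bar u)=\overline{fu}$ for each morphism $f$ with domain $B$, and $\bar w=w'$.

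Finitely many of these axioms involve only elements $w,u_1,\dots,u_k$ of objects $W,B_1,\dots,B_k$. Their equations of the second kind define a subobject of $W\x B_1\x\dots\x B_k$. Its image in $W$ lies in $\tp(w)$, hence in $\tp(w')$, so these axioms can be satisfied in $M_y$. Compactness now gives $N$ and $h$; on elements lying in no predicate, $h$ is arbitrary.

Regard $N$ as a model of $T$, and interpret the new constants afresh. The constant $p_1\tau$ is to name the image under $h$ of $[\tau]\in M_x$, the constant $p_2\tau$ is to name $[\tau]\in M_y$, and the rest are arbitrary. Let $z$ be the resulting complete theory. Then $M_z$ is an elementary substructure of $N$, and $e=(1,x,z)$ and $e'=(2,y,z)$ are edges with $h_ew=h_{e'}w'$.

The map $h_{e'}$ is elementary for the language of $T$. Elements $\beta(b)$ and $\beta'(b')$ of $M_yH$ are equal just when $(b,b')\in M_yU$ for some subobject $U$ of $B\x B'$ in $\D$ contained in $B\x_HB'$. An elementary map reflects this condition, so $h_{e'}$ is injective on $M_yH$.
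\endproof

\begin{proposition}\label{prop:curve}
There are a closed subspace $Z$ of $I^\kappa$ and a fully faithful inverse image functor $F:\Sh\D\to\Sh Z$. If $\kappa=\aleph_0$, then $Z$ can be taken closed in $I^3$.
\end{proposition}

\proof
Put $\mu=1$ if $\kappa=\aleph_0$, and $\mu=\kappa$ otherwise. The Stone spaces $V$ and $E$ have weight at most $\kappa$, so we may regard both as subspaces of $I^\mu$. Let $Z$ be the image of the map
$$q:E\x I\to I\x I^\mu\x I^\mu,\qquad q(e,t)=\bigl(t,\ t(1-t)e,\ (1-t)d_0e+t\,d_1e\bigr).$$
By compactness $Z$ is closed, and is a quotient of $E\x I$. It consists of a copy of $V$ at $t=0$, another at $t=1$, and an arc between them for each edge. The map $q(e,t)\mapsto d_0e$ is well defined and continuous on the open set $Z_{<1}$ where $t<1$. So is $q(e,t)\mapsto d_1e$ on the open set $Z_{>0}$ where $t>0$.

Over the point $q(e,t)$ place the model $M_{d_0e}$ if $t=0$, and $M_{d_1e}$ if $t>0$. A term $\tau\in\Theta$ gives two sections of this family. The section $\tau^+$, over $Z_{>0}$, has value $[\tau]$. The section $\tau^-$, over $Z_{<1}$, has value $[\tau]$ if $t=0$, and $h_e[\tau]=[p_i\tau]$ if $t>0$.

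Any two of these sections agree on an open set. To see this near a point with $t>0$, note that both are locally of the form $\tau^+$, so that the condition is that a given equation lie in $d_1e$. At a point with $t=0$ they are of the form $\tau^-$ and $\sigma^-$, and these agree wherever the equation $\tau=\sigma$ lies in $d_0e$. The sections therefore make the family into an \'etale space.

Since each $h_e$ is a homomorphism, the same argument shows that the elements satisfying a predicate $A$ form an open subset $FA$. It also shows that each $f:A\to B$ gives a map $Ff:FA\to FB$ which locally sends $\tau^\pm$ to $(f\tau)^\pm$, and so is continuous. The stalks of $F:\D\to\Sh Z$ are the functors $M_x$. Hence $F$ is coherent, and extends to an inverse image functor on $\Sh\D$. This is faithful by Lemma~\ref{lemma:types}.

As $F$ preserves colimits, it remains to show that each $\varphi:FA\to FH$, with $A\in\D$ and $H\in\Sh\D$, lies in the image of $F$. Let $\varphi^0_x,\varphi^1_x:M_xA\to M_xH$ be its components over the two copies of $V$. Consider the arc of an edge $e:x\to y$. Over its part $t>0$ the sheaves $FA$ and $FH$ are constant, so all the components of $\varphi$ there equal $\varphi^1_y$. An element $a$ of the stalk of either sheaf at $t=0$ extends along the arc with value $h_ea$. (For $FH$, write $a=\beta(b)$ and use the case of $FB$.) Thus $\varphi^1_yh_e=h_e\varphi^0_x$. Taking $e=(0,x,x)$ gives $\varphi_x^0=\varphi_x^1$. So $\varphi$ is determined by a single family of maps $\varphi_x$, which commutes with every $h_e$.

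Fix $\beta:B\to H$ with $B\in\D$, and put $W=A\x B$. Call $(a,b)\in M_xW$ \emph{good} if $\varphi_xa=\beta b$. We claim:
\begin{equation}\label{eq:good}
\text{if $w\in M_xW$ is good, $w'\in M_yW$ and $\tp(w)\subseteq\tp(w')$, then $w'$ is good.}
\end{equation}
Indeed, take $e$ and $e'$ as in Lemma~\ref{lemma:amalgam}. Then $h_{e'}w'=h_ew$ is good, and since $h_{e'}$ is injective on $M_yH$, so is $w'$.

The set of $x\in V$ with $c_x\in M_xW$ is clopen, and $x\mapsto c_x$ is a continuous section of $FW$ over it. Since $\varphi$ is continuous, $c_x$ is good on an open subset. So the set $K$ of those $x$ for which $c_x$ lies in $M_xW$ and is not good is compact.

Let $w$ be a good element of any $M_yW$. By \eqref{eq:good}, for each $x\in K$ some member of $\tp(w)$ is missing from $\tp(c_x)$, and this is an open condition on $x$. Since $\tp(w)$ is closed under finite intersections, a single $U\in\tp(w)$ is missing from $\tp(c_x)$ for all $x\in K$. By Lemma~\ref{lemma:types}, any element of any $M_zU$ has the same type as some $c_x$. This $x$ is not in $K$, so the element is good, by \eqref{eq:good}. Thus every good element lies in a subobject $U$ all of whose elements, in every $M_z$, are good.

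Let $R\subseteq A\x H$ be the union of the images of all such $U$, for all $\beta$. Then $M_xR$ is the graph of $\varphi_x$ for every $x$. By Lemma~\ref{lemma:types} the projection $R\to A$ is invertible. So $R$ is the graph of a map $\psi:A\to H$, and $F\psi=\varphi$.
\endproof

\begin{theorem}\label{thm:cube}
Every adhesive category with a small dense subcategory has a left exact embedding in $\Sh(I^\lambda)$ for some cardinal $\lambda$. If the category has size at most $\kappa$ one can take $\lambda=\kappa$, and if it is countable one can take $\lambda=3$.
\end{theorem}

\proof
Compose the functors of Propositions~\ref{prop:coherent} and~\ref{prop:curve} with the direct image along the inclusion of $Z$ in the cube.
\endproof

\section{Adhesive categories and the real line}

An adhesive functor need not preserve the terminal object, and we now use this freedom to lower the dimension. For a space $Z$, let $Z^+=Z\cup\{\eta\}$. Its open sets are $\emptyset$ and the sets $W\cup\{\eta\}$ with $W$ open in $Z$. Thus $Z$ is a closed subspace of $Z^+$.

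\begin{lemma}\label{lemma:rigid}
Let $Y\to X$ be a local homeomorphism, and $r:Y\to Z^+$ a continuous map. Suppose that
\begin{itemize}
\item[(a)] the restriction $r^{-1}Z\to Z$ is a quotient map with connected fibres;
\item[(b)] for each open $O\subseteq Z^+$, the inclusion is the only continuous map $r^{-1}O\to Y$ over $X$.
\end{itemize}
Then $\Sh Z$ embeds in $\Sh X$.
\end{lemma}

\proof
By (a), inverse image followed by direct image gives an embedding $\Sh Z\to\Sh(r^{-1}Z)\to\Sh Y$, say $G\mapsto\tilde G$. The forgetful functor $\Sh Y\simeq(\Sh X)/Y\to\Sh X$ is faithful and adhesive. So we need only show that every map $\tilde G\to\tilde H$ over $X$ is a map over $Y$.

A section of $G$ over an open set $W$, possibly empty, gives a section of $\tilde G$ over $r^{-1}(W\cup\{\eta\})$, and these sections cover $\tilde G$. Compose such a section with the given map and then with $\tilde H\to Y$. By (b), the result is the inclusion.
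\endproof

\begin{proposition}\label{prop:line}
If $Z$ is separable and metrizable, then $\Sh Z$ embeds in $\Sh\R$.
\end{proposition}

\proof
Let $\Gamma$ be the set of continuous maps $\gamma:\R\to Z^+$ which are constant on $[-1,\infty)$, and for which each real number lies in a non-degenerate interval on which $\gamma$ is constant. For $u\le-1$, the stopped path $\gamma^u(t)=\gamma(\min(t,u))$ is again in $\Gamma$. Each $\gamma$ has only countably many maximal intervals of constancy, so $|\Gamma|\le2^{\aleph_0}$. Choose distinct numbers $\ell_\gamma\in(0,1)$, one for each $\gamma\in\Gamma$.

For each $\gamma$ take three \emph{sheets} $K_\gamma$, $L_\gamma$, $N_\gamma$, which are copies of the intervals
$$(-\infty,\ell_\gamma),\qquad(\ell_\gamma-1,\ell_\gamma),\qquad(\ell_\gamma-1,\infty)$$
respectively. Form $Y$ by making the identifications
\begin{align*}
K_\gamma(t)&=K_\delta(t)&&\text{if $\gamma$ and $\delta$ agree on $(-\infty,t')$ for some $t'>t$,}\\
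K_\gamma(t)&=L_\gamma(t)&&\text{if $t>0$,}\\
L_\gamma(t)&=N_\gamma(t)&&\text{if $t<0$,}\\
N_\gamma(t)&=N_\delta(t)&&\text{if $t>0$ and $\gamma(0)=\delta(0)$.}
\end{align*}
For $\gamma\ne\delta$ the first rule applies only when $t<-1$, so transitivity forces no further identifications. Any two sheets are glued along an open set. Hence $Y\to\R$ is a local homeomorphism, with the sheets as sections. Define $r$ to be $\gamma$ on $K_\gamma$, and to be constant at $\gamma(0)$ on $L_\gamma$ and $N_\gamma$. We check the conditions of Lemma~\ref{lemma:rigid}.

(a) Let $z\in Z$. The union of the sets $K_\gamma[-1,\ell_\gamma)\cup L_\gamma\cup N_\gamma$, over all $\gamma$ with $\gamma(0)=z$, is a non-empty connected subset of $r^{-1}z$. Any other point of this fibre has the form $K_\gamma(t)$ with $t<-1$. Take an interval of constancy of $\gamma$ containing $t$, and an interior point $u<-1$ of it. Then $K_\gamma(u)=K_{\gamma^u}(u)$. So we can move within the fibre, first along $K_\gamma$ and then along $K_{\gamma^u}$, into the connected set just described.

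Suppose that $W\subseteq Z$ has $r^{-1}W$ open in $r^{-1}Z$, and that $z_n\to z\in W$. Define $\gamma$ to be $z$ on $(-\infty,-2]$, to be $z_n$ on $[-2+\frac1{2n+1},-2+\frac1{2n}]$ for $n\ge1$, and to be $\eta$ elsewhere. Inverse images of closed sets are closed, so $\gamma\in\Gamma$. Looking along $K_\gamma$ near $-2$, we see that $z_n\in W$ for large $n$. Thus $W$ is open.

(b) If two sheets agree at $t$, then they agree at every point beyond $t$, going away from $0$. It follows that \emph{a section $s$ of $Y$ over an interval containing $0$ is the restriction of a sheet}. For let $S$ be the sheet through $s(0)$. The set where $s=S$ is open. Suppose that it contains every point from $0$ up to, but perhaps not including, a point $t$ in the domain of $s$. Near $t$ the section $s$ equals some sheet. This sheet agrees with $S$ at a point between $0$ and $t$, and so also at $t$. Hence $s=S$ throughout.

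Now let $\theta:r^{-1}O\to Y$ be continuous and over $\R$. Suppose that $u\le-1$ and $\gamma[u,\infty)\subseteq O$. Then $\theta$ sends each of $K_\gamma[u,\ell_\gamma)$, $L_\gamma$ and $N_\gamma$ into a sheet. The first goes into some $K_\alpha$, since no other sheets are defined at $-1$. The third goes into some $N_\beta$, since no other sheets are defined at $1$. The sheet which receives $L_\gamma$ meets $K_\alpha$ to the right of $0$ and $N_\beta$ to the left of $0$. So it is $L_\alpha$, and $\beta=\alpha$.

The domain of $L_\gamma$ is therefore contained in that of $L_\alpha$. Both have length one, so $\ell_\alpha=\ell_\gamma$ and $\alpha=\gamma$. Thus $\theta$ fixes $K_\gamma[u,\ell_\gamma)$, $L_\gamma$ and $N_\gamma$ pointwise.

Taking $u=-1$ accounts for all points of $r^{-1}O$ except those $K_\gamma(t)$ with $t<-1$. For such a point, choose $t'\in(t,-1)$ with $\gamma[t,t']\subseteq O$. Then $K_\gamma(t)=K_{\gamma^{t'}}(t)$, and the argument applies to $\gamma^{t'}$ with $u=t$.
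\endproof

\begin{theorem}\label{thm:line}
Every countable adhesive category embeds in $\Sh\R$, and in $\Sh I$.
\end{theorem}

\proof
Combine Theorem~\ref{thm:cube} with Proposition~\ref{prop:line} for $Z=I^3$. The inclusion of $\R\cong(0,1)$ in $I$ makes $\Sh\R$ the slice of $\Sh I$ over a subterminal object, and the forgetful functor is then an embedding.
\endproof

Any Hausdorff space containing an arc can thus be used in place of the line. We shall see that arcs are not needed. A \emph{continuum} will mean a compact connected metrizable space with more than one point. It is \emph{indecomposable} if it is not the union of two proper subcontinua. We use the following classical facts \cite[\S48]{Kuratowski}, \cite{Nadler}.
\begin{itemize}
\item Every continuum has a proper subcontinuum, and the union of the proper subcontinua through any given point is dense.
\item An indecomposable continuum has no cut points, and its proper subcontinua are nowhere dense.
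\item A continuum with no indecomposable subcontinuum contains a continuum which maps continuously onto $I$ with connected fibres.
\end{itemize}

\begin{lemma}\label{lemma:indec}
If an indecomposable continuum $X$ has an indecomposable proper subcontinuum $J$, then $\Sh I$ embeds in $\Sh X$.
\end{lemma}

\proof
Choose nowhere dense subcontinua $J_1,J_2,\dots$ of $X$, each containing $J$, whose union is dense.

Only countably many points of $J$ are cut points of $J_n$. Indeed, let $p\in J$ be one. Since $J\setminus\{p\}$ is connected, there is a non-empty clopen subset $B_p$ of $J_n\setminus\{p\}$ which misses $J$. If $p'$ is another, then $B_{p'}\cup\{p'\}$ is connected, avoids $p$, and is not contained in $B_p$; so it misses $B_p$. The $B_p$ are thus disjoint open subsets of a separable space, which proves the claim.

Put $Z=I$. Since $|J|=2^{\aleph_0}$, we can choose distinct points $q$ and $p_{z,n}$ of $J$, for $z\in Z^+$ and $n\ge1$, none of which is a cut point of any $J_k$. Let $U=X\setminus\{q\}$, and pick $x\in U$. Choose disjoint sets $Q_n\subseteq U\setminus\{x\}$, each the closure in $X$ of a non-empty open set, such that every neighbourhood of $x$ contains almost all of them. Let $\Omega$ be the complement in $U$ of $\{x\}\cup\bigcup_nQ_n$.

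Consider the following continuous maps $U\to Z^+$. First, there are the constants. Second, whenever a sequence $z_n$ in $Z$ converges to $z$ and takes the value $z$ infinitely often, there is the map equal to $z_n$ on $Q_n$, to $z$ at $x$, and to $\eta$ on $\Omega$. Let $Y_0$ be the \'etale space of germs of these maps, and $s_z:U\to Y_0$ the section given by the constant $z$.

Non-constant germs occur only at $x$ and on the boundaries of the $Q_n$, which form a nowhere dense set. Each boundary point of $Q_n$ is a limit both of interior points of $Q_n$ and of points of $\Omega$. These boundaries are non-empty, so $x$ too is a limit of points of $\Omega$. Hence a germ is determined by its values on $\Omega$ and on the interiors of the $Q_n$, and we have:
\begin{itemize}
\item[$(*)$] two sections of $Y_0$ which agree on a dense subset of their common domain agree on all of it.
\end{itemize}

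Form $Y$ from $Y_0$ by adding, for each $z\in Z^+$ and $n\geq1$, a sheet $m_{z,n}$ over $X\setminus\{p_{z,n}\}$, glued to $s_z$ over $X\setminus J_n$. The new points of this sheet form a closed subset $P_{z,n}$ of $Y$, lying over $J_n\setminus\{p_{z,n}\}$. Let $r$ be evaluation of germs on $Y_0$, and be constant at $z$ on $m_{z,n}$. Again we check the conditions of Lemma~\ref{lemma:rigid}.

(a) The images of $s_z$ and of the $m_{z,n}$ have connected union, since $X$ has no cut points. The other points of $r^{-1}z$ lie in the closure of this union. For germs at $x$, this is because the limit $z$ occurs infinitely often in the sequence. The quotient property follows as in Proposition~\ref{prop:line}, after interleaving a given convergent sequence with its limit.

(b) Let $p$ be one of the chosen points of $J$. Let $s$ be a section of $Y$ over $X\setminus\{p\}$ which meets $P_{z,n}$. The points which $s$ sends into $P_{z,n}$ form a clopen subset of the connected set $J_n\setminus\{p\}$, hence all of it. So $p=p_{z,n}$, and $s=m_{z,n}$ on $J_n\setminus\{p\}$.

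Now let $\theta:r^{-1}O\to Y$ be continuous and over $X$, and let $z\in O$. By what was just shown, $\theta s_z$ meets none of the sets $P_{z',n'}$, and so is a section of $Y_0$. On the other hand $\theta m_{z,n}$ must meet one of them, because $Y_0$ has no point over $q$. So $\theta$ fixes $P_{z,n}$ pointwise, and therefore also a neighbourhood of it. The $J_n$ are nowhere dense and have dense union, so $\theta s_z$ and $s_z$ agree on a dense set. By $(*)$ they are equal.

Finally, let $y\in r^{-1}O$ be a non-constant germ, and $s$ a section of $Y_0\cap r^{-1}O$ through $y$. Then $\theta s=s$ on a dense open set. If $\theta y$ were in some $P_{z,n}$, then near this point $s$ would agree with $s_z$ on a dense set, and $y$ would be constant by $(*)$. So $\theta y\in Y_0$, and $\theta y=y$ by $(*)$ once more.
\endproof

\begin{proposition}\label{prop:continuum}
If a Hausdorff space $X$ contains a continuum, then every countable adhesive category embeds in $\Sh X$.
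\end{proposition}

\proof
By Theorem~\ref{thm:line} it suffices to embed $\Sh I$ in $\Sh X'$ for some continuum $X'\subseteq X$, since $X'$ is closed. If some such $X'$ maps onto $I$ with connected fibres, use the inverse image functor. Otherwise every continuum in $X$ contains an indecomposable one. There is then an indecomposable $X'$ with an indecomposable proper subcontinuum, and Lemma~\ref{lemma:indec} applies.
\endproof

\section{Obstructions to embeddings}

All our lower bounds come from the fact that an embedding creates no new decompositions. It preserves intersections of subobjects, and also binary unions, as these are pushouts over intersections \cite{qadh}. Being fully faithful, it reflects inclusions of subobjects.

\begin{lemma}\label{lemma:split}
Let $F$ be an embedding of an adhesive category in a topos, and let $U$ be a subobject of $A$. If subobjects $W_1,W_2$ of $FA$ have intersection $FU$ and union $FA$, then $W_i=FA_i$ for subobjects $A_1,A_2$ of $A$ with intersection $U$ and union $A$.
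\end{lemma}

\proof
Let $j_1,j_2:A\to A+_UA$ be the coprojections, whose intersection is $U$. Since $FA$ is the pushout of the $W_i$ over $FU$, there is a map $FA\to F(A+_UA)$ equal to $Fj_i$ on $W_i$. The pullback of $Fj_i$ along this map is $W_i$. By fullness the map is $Fs$ for some $s$, and we take $A_i$ to be the pullback of $j_i$ along $s$.
\endproof

\begin{proposition}\label{prop:size}
There is an adhesive category of size $\kappa^+$ which embeds in no topos having a site with at most $\kappa$ morphisms. In particular, no topos contains all small adhesive categories.
\end{proposition}

\proof
Let $\mathbb B$ be the Boolean algebra of subsets of $\kappa^+\x\{0,1\}$ generated by the sets $a_\alpha=\alpha\x\{0\}$ and $b_\alpha=\alpha\x\{1\}$, for ordinals $\alpha<\kappa^+$. Each member of $\mathbb B$ has size at most $\kappa$, or has a complement of size at most $\kappa$. So $\kappa^+\x\{0\}\notin\mathbb B$. Let $\C$ be the category of locally constant sheaves of finite sets on the Stone space of $\mathbb B$. It is adhesive, it has size $\kappa^+$, and its subobjects of $1$ form $\mathbb B$.

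Suppose that $F$ embeds $\C$ in a topos with a site as stated. Put $W_1=\bigcup_\alpha Fa_\alpha$ and $W_2=\bigcap_\alpha F(\neg a_\alpha)$. By distributivity $W_1\cap W_2=F0$.

Take a map $G\to F1$, where $G$ is the sheaf associated to a representable. The subobjects of $G$ correspond to certain subsets of a set of size at most $\kappa$. So the pullbacks to $G$ of the $Fa_\alpha$ are eventually constant, as are those of the $F(\neg a_\alpha)$. Their eventual values are the pullbacks of $W_1$ and $W_2$, and these therefore cover $G$. Hence $W_1\cup W_2=F1$.

By Lemma~\ref{lemma:split}, $W_1=Fa$ for some $a\in\mathbb B$. This $a$ contains every $a_\alpha$. It misses every $b_\alpha$, because $W_1\cap Fb_\alpha=F0$. Thus $a=\kappa^+\x\{0\}$, a contradiction.
\endproof

The argument for the plane in the next result is the one which shows that the subdivided $K_5$ is not an intersection graph of plane curves \cite{Sinden}.

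\begin{proposition}\label{prop:plane}
There is a countable adhesive category which has no embedding in $\Sh X$ for $X$ totally disconnected, and no left exact embedding in $\Sh X$ for $X\subseteq\R^2$.
\end{proposition}

\proof
Subdivide each edge of the complete graph $K_5$ once, and let $P$ be the set of vertices and edges of the resulting graph. Declare a subset closed if, together with any vertex, it contains all edges at that vertex. The closure $P_u$ of a vertex $u$ is connected, and for $u\neq v$ the sets $P_u$ and $P_v$ meet just when $u$ and $v$ are adjacent. Let $\C$ be the category of sheaves on $P$ with finite stalks, and let $F:\C\to\Sh X$ be an embedding.

For closed $S\subseteq P$, let $S^*$ be the complement of $F(P\setminus S)$ in the \'etale space $F1$. The assignment $S\mapsto S^*$ is injective, and preserves binary intersections and the empty set. By Lemma~\ref{lemma:split}, it sends connected sets to connected sets. In particular $P^*$ is connected and has more than one point. It cannot lie in a single stalk, since stalks are discrete. So $X$ is not totally disconnected.

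Now suppose that $F$ is left exact and $X\subseteq\R^2$. Then $F1=X$, so the $P_u^*$ are non-empty connected closed subsets of $X$, which meet in the same pattern as the $P_u$. Consider the open set of points of the plane which are strictly nearer to $P_u^*$ than to each $P_v^*$ disjoint from it. Let $O_u$ be its component containing $P_u^*$. The $O_u$ again meet in the same pattern.

Choose a point of $O_u\cap O_v$ for each edge $uv$. Join the points chosen in $O_u$ by a connected finite union $G_u\subseteq O_u$ of line segments. The five $G_u$ belonging to the original vertices are disjoint. Each pair of them is joined by one of the other ten, which meets no further $G_v$. So the union of the $G_u$ is a finite plane graph with $K_5$ as a minor, which is impossible.
\endproof

\begin{theorem}\label{thm:spaces}
Let $X$ be a locally compact metrizable space. Every countable adhesive category embeds in $\Sh X$ if and only if $X$ is not totally disconnected.
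\end{theorem}

\proof
If $X$ contains no continuum, then it has a base of compact open sets, and so is totally disconnected. Now apply Propositions~\ref{prop:continuum} and~\ref{prop:plane}.
\endproof

\begin{theorem}\label{thm:sharp}
Let $\lambda$ be any cardinal. Every adhesive category of size at most $\kappa$ embeds in $\Sh(I^\lambda)$ if and only if $\lambda\ge1$ and $\kappa\le\max(\lambda,\aleph_0)$. Every such category has a left exact embedding in $\Sh(I^\lambda)$ if and only if $\lambda\ge3$ and $\kappa\le\max(\lambda,\aleph_0)$.
\end{theorem}

\proof
A cube is a closed subspace of any larger one, so the conditions are sufficient by Theorems~\ref{thm:cube} and~\ref{thm:line}. The space $I^\lambda$ has a base of size $\max(\lambda,\aleph_0)$, so they are necessary by Propositions~\ref{prop:size} and~\ref{prop:plane}.
\endproof

Some size condition is needed in Theorem~\ref{thm:cube}. The disjoint union, over all $\kappa$, of the categories of Proposition~\ref{prop:size} is adhesive, locally small and well-powered, yet embeds in no topos. Under Vop\v enka's principle, every full subcategory of a locally presentable category has a small dense subcategory \cite[Theorem~6.6]{AR}. So under that principle an adhesive category embeds in a topos precisely when it has a small dense subcategory.

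We have not determined which spaces other than cubes receive left exact embeddings of all countable adhesive categories. Nor does Proposition~\ref{prop:size} say anything about elementary toposes which are not Grothendieck.

\end{document}
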